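\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{High-frequency gravitational waves from the classically conformal $B-L$ model:\\ exact tail and its lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gravitational waves from the supercooled phase transition of the classically conformal $B-L$ model above the peak frequency, where BBO and DECIGO observe them if the $Z'$ is lighter than a few hundred TeV. Present predictions in this range extrapolate fits to simulations, with slopes from $f^{-1.8}$ to $f^{-2.4}$, and rely on disputed assumptions about the collided walls. For thin luminal walls we find analytically that
(1) the tail is $\Omega_{\rm GW}=C(H_*/\beta)^2(\beta/\omega)^{5/2}$ at production, and comes from three-bubble junctions,
(2) $C=135\pi/512$ in the bulk flow model and $C=21\pi/88$ in its dissipative version,
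(3) $C>1/3$ for every continuous energy-loss law that depends on the wall radius and the collision radius.
We include the cosmic expansion, and give its first-order effect in closed form. We also reduce the bulk flow spectrum at all frequencies to a triple integral of elementary functions, which confirms the tail independently and gives two further terms. For $m_{Z'}=10$ TeV the tail is $\Omega_{\rm GW}\simeq 3\times10^{-14}\,C(\beta/H_*)^{1/2}$ at $0.1$ Hz today.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gravitational waves (GWs) from first-order phase transitions can reveal symmetry breaking at scales which colliders cannot reach. Models with radiative symmetry breaking~\cite{CW} are good targets, since their thermal barrier survives to low temperatures and the transition is strongly supercooled. A standard example is the classically conformal $B-L$ model~\cite{IOO}. Jinno and Takimoto~\cite{JT} found that its signal can reach $\Omega_{\rm GW}\sim10^{-8}$, and that space interferometers such as BBO~\cite{BBO} and DECIGO~\cite{DECIGO} can test much of its parameter space. Later work improved the thermal history~\cite{ISS,MMV}, the energy budget~\cite{ELV} and the nucleation rate~\cite{NLO}.

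For a light $Z'$, which naturalness favors, these two detectors see frequencies hundreds of times higher than the peak. The prediction then rests on the high-frequency tail. Ref.~\cite{JT} used the envelope approximation~\cite{KT,HK}, in which collided walls vanish at once, and regarded the outcome as a lower limit. The $f^{-1}$ tail of this approximation is understood analytically~\cite{JTenv,MM}. However, it is not a lower limit, because the tail is steeper when the collided walls survive.

For surviving walls the tail has been known only from fits. In the bulk flow model~\cite{JTbulk,Konstandin} the walls keep their energy after collision. The analytic expressions of Ref.~\cite{JTbulk} are high-dimensional oscillatory integrals which are hard to evaluate at high frequency. Ref.~\cite{Konstandin} argued for an $f^{-3}$ tail, but fitted $f^{-2.1}$ for luminal walls. Lewicki and Vaskonen introduced a dissipative version for gauged U$(1)$ models~\cite{LV20}. They fitted $f^{-1.8}$ without dissipation and $f^{-2.4}$ with it~\cite{LV22}, and later $f^{-2}$ for both in simulations with cosmic expansion~\cite{LV25}. Recently Strumia~\cite{Strumia} disputed this dissipation and argued that the energy loss is instead set by particle scattering, and so depends on the model. Thus neither the exponent nor its sensitivity to the energy loss has been settled.

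In this paper we determine both. The exponent is $-5/2$, whatever the nucleation history, the expansion history and the continuous energy-loss law. We calculate the coefficient, and show that no such energy loss can reduce it below $40\%$ of its bulk flow value. This gives a closed-form prediction for the $B-L$ model in the deci-hertz band, and a lower bound on the tail which replaces that of Ref.~\cite{JT}.

Sec.~\ref{sec_setup} specifies the model and the GW source. In Sec.~\ref{sec_tail} we derive the tail and its lower bound. In Sec.~\ref{sec_exact} we solve the bulk flow model by an independent method. Sec.~\ref{sec_results} applies the results to the $B-L$ model, and Sec.~\ref{sec_conc} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup}
\label{sec_setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Model}

The U$(1)_{B-L}$ symmetry is broken by a scalar of charge $2$ with expectation value $M/\sqrt2$, so that $m_{Z'}=2g_{B-L}M$. As in Ref.~\cite{JT} we neglect the Yukawa and portal couplings and assume prompt reheating. We consider transitions which complete by bubble nucleation after the vacuum energy has come to dominate. The one-loop vacuum energy, the Hubble rate and the reheating temperature are
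\begin{align}
\rho_0=\frac{3m_{Z'}^4}{128\pi^2},\qquad H_*^2=\frac{8\pi G\rho_0}{3},\qquad
T_*=\left(\frac{30\rho_0}{\pi^2g_*}\right)^{1/4}\simeq0.091\,m_{Z'},
\end{align}
with $g_*=106.75$. We normalize the scale factor so that the radiation density after the transition is $\rho_0/a^4$, and denote the comoving wavenumber by $\omega$. With the usual redshift factors~\cite{Konstandin}, the present frequency and amplitude are
\begin{align}
f\simeq2.4\times10^{-5}\,{\rm Hz}\left(\frac{m_{Z'}}{10\,{\rm TeV}}\right)\frac{\omega}{H_*},\qquad
h_0^2\Omega_{\rm GW}\simeq1.63\times10^{-5}\left(\frac{H_*}{\beta}\right)^2\Delta(\omega).
\label{eq_redshift}
\end{align}
Here $\beta$ is the inverse duration of the transition, and $(H_*/\beta)^2\Delta$ is the GW energy fraction per $\ln\omega$ after production.

\subsection{Gravitational wave source}

We use conformal time $\eta$ and comoving lengths on a homogeneous background. Bubbles nucleate as a Poisson process with comoving rate $a^4\Gamma$, and their walls are thin and luminal.\footnote{For a finite Lorentz factor $\gamma_w$, our results require $\omega/\beta\ll\gamma_w^2$ and a wavelength longer than the shell thickness. Refs.~\cite{LV22,LV25} apply the same description to the relativistic fluid shells formed when the walls reach a terminal velocity.} A point is in the false vacuum with probability $e^{-I}$, where
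\begin{align}
I(\eta)=\frac{4\pi}{3}\int^\eta d\eta_n\,(a^4\Gamma)(\eta_n)\,(\eta-\eta_n)^3 .
\label{eq_I}
\end{align}

Consider a bubble nucleated at $(\eta_n,\vec x_n)$. Its wall element in the direction $\hat n=(\theta,\varphi)$ first collides at a radius $R_c(\hat n)$. We write the physical energy per solid angle of this element at radius $R$ as $\rho_0E(R,R_c)$. The benchmark laws are
\begin{align}
E(R,R_c)=\min\left[1,\left(\frac{R_c}{R}\right)^\nu\right]\frac{1}{a(\eta_n+R)}\int_0^{\min(R,R_c)}dR'\,R'^2a^4(\eta_n+R').
\label{eq_E}
\end{align}
The bulk flow model has $\nu=0$, and the dissipative one has $\nu=1$~\cite{LV25}. More generally we keep Eq.~(\ref{eq_E}) for $R\le R_c$ and allow any continuation which is continuous at $R=R_c$, smooth for $R\ge R_c$, and bounded with its derivatives as $R\to\infty$. This covers, for example, the exponential damping of Ref.~\cite{JTbulk}. The envelope approximation is excluded by the continuity condition.

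Inside the horizon, $ah_{ij}$ obeys the flat wave equation with a source proportional to the physical energy per comoving volume. Weinberg's formula~\cite{Weinberg,KT} for emission along $\hat z$ from a volume $V$ then reads
\begin{align}
\Delta=\frac{3\beta^2\omega^3}{8\pi^2}\frac{\langle|{\cal T}|^2\rangle}{V},\qquad
{\cal T}=\sum_ne^{i\omega(\eta_n-z_n)}\int d\Omega\,\sin^2\theta\,e^{2i\varphi}\int_0^\infty dR\,E(R,R_c(\hat n))\,e^{i\omega R(1-\cos\theta)} .
\label{eq_T}
\end{align}
We used isotropy and parity, and oscillatory integrals are defined by $\omega\to\omega+i0$.

By the flat case we mean $a=1$ and $\Gamma\propto e^{\beta\eta}$. In units $\beta=1$, a shift of the time origin gives $I=8\pi\Gamma=e^\eta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{High-frequency tail}
\label{sec_tail}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Overview of the contributions}
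\label{subsec_overview}

We first classify the contributions to Eq.~(\ref{eq_T}) by the method of stationary phase.

For $\theta\gg\omega^{-1/2}$ the $R$ integral oscillates. The endpoint $R=0$ drops out in the $\varphi$ integral, and the jump of $\partial E/\partial R$ at $R_c$ gives a factor $\omega^{-2}$. What remains is an integral of $e^{i\omega(\eta-z)}$ over the spacelike two-surfaces on which two walls meet. The phase is stationary only where $(1,\hat z)$ is normal to such a surface. Its two null normals are the directions of the two walls, so the other wall must move along $\hat z$ there. Such a point contributes ${\cal O}(\omega^{-3})$ to ${\cal T}$. The boundary lines of the surfaces contribute ${\cal O}(\omega^{-7/2})$, and their endpoints ${\cal O}(\omega^{-4})$.

In the forward cone $\theta\lesssim\omega^{-1/2}$ the wall stays in phase with the wave. The amplitude is $\int d^2\theta\,\theta^2\sim\omega^{-2}$ times the variation of $R_c$ across the cone. The constant and linear parts of $R_c$ are removed by $e^{2i\varphi}$, so a smooth $R_c$ again gives ${\cal O}(\omega^{-3})$. However, $R_c(\hat n)$ is a minimum over neighboring bubbles, and has a kink where three bubbles meet. A kink crosses the cone with probability ${\cal O}(\omega^{-1/2})$, and the amplitude is then ${\cal O}(\omega^{-5/2})$. This gives
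\begin{align}
\langle|{\cal T}|^2\rangle\propto\omega^{-11/2},\qquad\Delta\propto\omega^{-5/2}.
\end{align}

The other terms in $\langle|{\cal T}|^2\rangle$ are ${\cal O}(\omega^{-6})$ or smaller:
\begin{itemize}
\item The interference of a kink with an ${\cal O}(\omega^{-3})$ amplitude is of order $\omega^{-1/2}\omega^{-5/2}\omega^{-3}$.
\item Two or more kinks in forward cones, on one bubble or on neighboring ones, have probability ${\cal O}(\omega^{-1})$ and squared amplitude ${\cal O}(\omega^{-5})$.
\item Two walls meeting at an angle $\chi\lesssim\omega^{-1/2}$ make $R_c$ vary by order unity across the cone. This has probability ${\cal O}(\chi^4)={\cal O}(\omega^{-2})$, as we see below, and squared amplitude ${\cal O}(\omega^{-4})$.
\end{itemize}
The integration over intermediate $\chi$ can multiply these terms by logarithms. The leading tail is therefore the incoherent sum of single kinks, with a relative correction ${\cal O}(\omega^{-1/2})$ up to logarithms. This is a stationary-phase estimate of the remainder and not a rigorous bound. In Sec.~\ref{sec_exact} we confirm it from an exact formula for $\nu=0$.

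\subsection{Emission from three-bubble junctions}

\subsubsection{Amplitude of a kink}

Suppose that the element moving along $\hat z$ would meet two other walls at radii $R_c$ and $R_c+\delta$, with $\delta>0$. Let the angular gradients of these radii be $R_c\vec w_1$ and $R_c\vec w_2$. With the $x$ axis along $\vec w_1-\vec w_2$, their minimum is
\begin{align}
R_c(\vec\theta)\simeq R_c+R_c\vec w_1\cdot\vec\theta-\kappa\,(\theta_x-\theta_0)_+,\qquad
\kappa=R_c|\vec w_1-\vec w_2|,\qquad\theta_0=\delta/\kappa,
\end{align}
where $(x)_+=\max(x,0)$. Writing $\partial_c=\partial/\partial R_c$, the amplitude is, up to a phase,
\begin{align}
{\cal K}(\theta_0)=-\kappa\int d^2\theta\,(\theta_x-\theta_0)_+\,h(\vec\theta),\qquad
h=(\theta_x+i\theta_y)^2\int_{R_c}^\infty dR\,\partial_cE\;e^{i\omega R\theta^2/2}.
\end{align}
This is even in $\theta_0$, because $h$ is even and linear functions do not contribute. Its second derivative is $-\kappa\int d\theta_y\,h(\theta_0,\theta_y)$. The Fourier transform of $(\theta_x+i\theta_y)^2e^{i\omega R\theta^2/2}$ at wavevector $(q,0)$ is $2\pi iq^2(\omega R)^{-3}e^{-iq^2/2\omega R}$. Hence the Fourier transform of ${\cal K}$ is
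\begin{align}
\tilde{\cal K}(q)=\frac{2\pi i\kappa}{\omega^3}\int_{R_c}^\infty\frac{dR}{R^3}\,\partial_cE\;e^{-iq^2/2\omega R}.
\end{align}
Parseval's theorem and ${\rm Re}\int dq\,e^{ibq^2}=\sqrt{\pi/2|b|}$ give
\begin{align}
\int_0^\infty d\theta_0\,|{\cal K}|^2=\frac{\pi^{3/2}\kappa^2}{\omega^{11/2}}\,W,\qquad
W\equiv\int_{R_c}^\infty\!\!\int_{R_c}^\infty\frac{dR\,dR'}{(RR')^{5/2}}\,\frac{\partial_cE(R,R_c)\,\partial_cE(R',R_c)}{|R-R'|^{1/2}} .
\label{eq_W}
\end{align}

\subsubsection{Distribution of kinks}

The past light cones of the points on a null ray are nested. Other walls therefore cross the ray as a Poisson process with rate $I'=dI/d\eta$. The number of the above configurations per unit volume is
\begin{align}
(a^4\Gamma)(\eta_n)\,d\eta_n\times e^{-I}I'\,dR_c\times I'\kappa\,d\theta_0,
\label{eq_number}
\end{align}
with $I$ and $I'$ evaluated at $\eta=\eta_n+R_c$. The factor $e^{-I}$ also ensures that the bubble itself nucleated in the false vacuum.

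The normal $\hat n'$ of a crossing wall makes an angle $\chi$ with $\hat n$. It has the flux-weighted distribution $(1-\cos\chi)d\Omega'/4\pi$, independently for each wall. Varying the collision condition gives $(1-\cos\chi)\,dR_c=R_c\,\hat n'\cdot d\hat n$, so that $|\vec w|=\cot(\chi/2)$. The probability density of $\vec w$ is thus
\begin{align}
\frac{2}{\pi(1+w^2)^3}=\int_0^\infty db\;be^{-b}\,\frac b\pi e^{-bw^2}.
\end{align}
At fixed $b_1$ and $b_2$ the difference $\vec w_1-\vec w_2$ is Gaussian, and so
\begin{align}
\langle|\vec w_1-\vec w_2|^3\rangle=\frac{3\sqrt\pi}{4}\int db_1db_2\,e^{-b_1-b_2}\frac{(b_1+b_2)^{3/2}}{\sqrt{b_1b_2}}=\frac{9\pi^2}{16}.
\label{eq_w3}
\end{align}

\subsubsection{Coefficient of the tail}

Combining Eqs.~(\ref{eq_T}), (\ref{eq_W}), (\ref{eq_number}) and (\ref{eq_w3}), we obtain for $\omega\to\infty$
\begin{align}
\Delta\simeq C\left(\frac\beta\omega\right)^{5/2},\qquad
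C=\frac{27\pi^{3/2}}{128\sqrt\beta}\int d\eta_n\,(a^4\Gamma)(\eta_n)\int_0^\infty dR_c\,R_c^3\,I'^2e^{-I}\,W .
\label{eq_master}
\end{align}
This holds for any nucleation and expansion history for which the integral converges. In the flat case the $\eta_n$ integral is elementary, and with $\beta=1$
\begin{align}
C=\frac{27\sqrt\pi}{512}\int_0^\infty dR_c\,R_c^3e^{-R_c}\,W .
\label{eq_Cflat}
\end{align}

For the benchmark laws we set $\sigma=R_c/R$ and $\psi(\sigma)=\sigma\,\partial_cE/R_c^2$, and use
\begin{align}
W=\sqrt{R_c}\int_0^1\!\!\int_0^1\frac{\psi(\sigma)\psi(\sigma')\,d\sigma d\sigma'}{|\sigma-\sigma'|^{1/2}},\qquad
\int_0^1\!\!\int_0^1\frac{\sigma^i\sigma'^j\,d\sigma d\sigma'}{|\sigma-\sigma'|^{1/2}}=\frac{{\rm B}(i+1,\frac12)+{\rm B}(j+1,\frac12)}{i+j+\frac32},
\label{eq_beta}
\end{align}
where ${\rm B}$ is the beta function. In the flat case $\psi=(1+\nu/3)\sigma^{1+\nu}$, which gives
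\begin{align}
C_\nu=\frac{315\pi}{2048}\,\frac{(3+\nu)^2}{7+4\nu}\,{\rm B}\!\left(2+\nu,\tfrac12\right),\qquad
C_0=\frac{135\pi}{512}\simeq0.828,\qquad C_1=\frac{21\pi}{88}\simeq0.750 .
\label{eq_Cnu}
\end{align}

\subsection{Lower bound for arbitrary energy loss}

The dissipation changes $C$ by only $10\%$. We now show that no energy loss can make $C$ small. We take the flat case and let $E$ be any function of $R$ and $R_c$ allowed in Sec.~\ref{sec_setup}. We require only that the walls gain no energy after collision:
\begin{align}
0\le E(R,R_c)\le R_c^3/3\quad(R\ge R_c),\qquad E(R,R)=R^3/3 .
\label{eq_nogain}
\end{align}

The kernel in $W$ has a factorization familiar from fractional Brownian motion~\cite{MVN},
\begin{align}
\frac{1}{|R-R'|^{1/2}}=\frac1{B_0}\int_{\max(R,R')}^\infty\frac{dL}{(L-R)^{3/4}(L-R')^{3/4}},\qquad B_0={\rm B}\!\left(\tfrac14,\tfrac12\right)\simeq5.244 .
\end{align}
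It turns $W$ into an integral of a square:
\begin{align}
W=\frac1{B_0}\int_{R_c}^\infty dL\,m(L,R_c)^2,\qquad m(L,R_c)=\int_{R_c}^L\frac{dR\;\partial_cE}{R^{5/2}(L-R)^{3/4}} .
\end{align}
An integration by parts and Eq.~(\ref{eq_nogain}) give
\begin{align}
\int_0^RdR_c\,R_c^2\,\partial_cE=\frac{R^5}{3}-2\int_0^RdR_c\,R_cE\ \ge\ \frac{R^5}{5},
\end{align}
and therefore
\begin{align}
\int_0^LdR_c\,R_c^2\,m\ \ge\ \frac15{\rm B}\!\left(\tfrac72,\tfrac14\right)L^{11/4}=\frac{8B_0}{77}L^{11/4}.
\end{align}
By the Cauchy--Schwarz inequality, the square of the left-hand side is at most $\int_0^LdR_c\,R_c^3e^{-R_c}m^2$ times $\int_0^LdR_c\,R_ce^{R_c}=(L-1)e^L+1$. Inserting this in Eq.~(\ref{eq_Cflat}),
\begin{align}
C\ \ge\ \frac{27\sqrt\pi}{512}\left(\frac8{77}\right)^2B_0\int_0^\infty\frac{L^{9/2}e^{-L}\,dL}{1-(1-e^{-L})/L}.
\end{align}
Since $1/(1-x)\ge1+x$ for $x<1$, the integral is at least $\frac{105\sqrt\pi}{16}\left(\frac{11}{2}-2^{-9/2}\right)>63.4$. The prefactor exceeds $5.29\times10^{-3}$. Thus
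\begin{align}
C>\frac13 .
\label{eq_bound}
\end{align}
Note that this bounds the asymptotic coefficient. The frequency at which the tail sets in depends on the law, and it moves to infinity in the envelope limit of instantaneous loss.

\subsection{Effect of cosmic expansion}

Eq.~(\ref{eq_master}) already contains the expansion. Here we evaluate it for the laws (\ref{eq_E}) to first order in $\epsilon=H_*/\beta$. We define $\beta$ and $\dot\beta$ by $\ln I=\beta t+\dot\beta t^2/2$, with the cosmic time $t$ measured from $I=1$, and also keep $\dot\beta/\beta^2$ to first order.

We set $\beta=1$, and for the moment take $a=1$ and $\eta=0$ at $t=0$. Then $a\simeq1+\epsilon\eta$ and $\ln I\simeq\eta+\epsilon'\eta^2/2$, with $\epsilon'=\epsilon+\dot\beta/\beta^2$. At zeroth order the weight in Eq.~(\ref{eq_master}) is $I^2e^{-I}dI\,R_c^{7/2}e^{-R_c}dR_c$. Thus $\eta$ and $R_c$ are independent, with $\langle\eta\rangle=\frac32-\gamma_E$, $\langle R_c\rangle=\frac92$ and $\langle R_c^2\rangle=\frac{99}{4}$, where $\gamma_E$ is Euler's constant. There are three relative corrections.

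First, Eq.~(\ref{eq_I}) gives $8\pi a^4\Gamma=I''''\simeq I\,(1+4\epsilon'\eta_n+6\epsilon')$ at $\eta_n=\eta-R_c$. Together with $I'\simeq I(1+\epsilon'\eta)$, this changes the weight by
\begin{align}
\epsilon'\left\langle5\eta-\eta R_c+\tfrac12R_c^2-4R_c+6\right\rangle=\epsilon'\left(\tfrac98-\tfrac12\gamma_E\right).
\end{align}
Second, Eq.~(\ref{eq_E}) multiplies $\psi$ by $1+3\epsilon\eta-\epsilon R_c(1/\sigma-1)-\epsilon R_c\nu/(3+\nu)$. By Eq.~(\ref{eq_beta}) this changes $W$ by
\begin{align}
6\epsilon\langle\eta\rangle-2\epsilon\langle R_c\rangle\left[\frac{3}{4(1+\nu)}+\frac{\nu}{3+\nu}\right].
\end{align}
Third, the final radiation density obeys $a^4\rho/\rho_0=\int dI\,e^{-I}a^4\simeq1-4\gamma_E\epsilon$. Returning to the normalization of Sec.~\ref{sec_setup} rescales $a$ by $1+\gamma_E\epsilon$, and $C$ by the power $4+\frac52$ of this factor. The sum is
\begin{align}
\frac{C}{C_\nu}\simeq1+\left[\frac{81}{8}-\frac{27}{4(1+\nu)}-\frac{9\nu}{3+\nu}\right]\frac{H_*}{\beta}+\left(\frac98-\frac{\gamma_E}{2}\right)\frac{\dot\beta}{\beta^2}.
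\label{eq_expansion}
\end{align}
The bracket is $27/8$ for $\nu=0$ and $9/2$ for $\nu=1$. At this order the expansion raises the tail, although it lowers the peak~\cite{LV25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact spectrum of the bulk flow model}
\label{sec_exact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we take the flat case with $\nu=0$ and $\beta=1$, and do not assume a high frequency. We use the split into single-bubble and double-bubble terms of Refs.~\cite{JTenv,JTbulk}. The new step is to apply it in light-front coordinates, where all integrals over nucleation points and collision times can be done.

\subsection{Light-front form of the source}

For $E=\min(R,R_c)^3/3$, an integration by parts turns the $R$ integral in Eq.~(\ref{eq_T}) into
\begin{align}
\frac{i}{\omega(1-\cos\theta)}\int_0^{R_c}dR\,R^2e^{i\omega R(1-\cos\theta)} .
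\end{align}
The prefactor is the familiar soft-graviton denominator~\cite{Weinberg,Strumia}. The uncollided segments fill space exactly once, so $\sum_n\int d\Omega\,R^2dR=\int d^3x$.

We introduce $u=\eta-z$, $v=\eta+z$ and $\zeta=x+iy$. The wall of bubble $n$ is the paraboloid
\begin{align}
v=V_n(u,\zeta)=v_n+\frac{|\zeta-\zeta_n|^2}{u-u_n}\quad(u>u_n),\qquad
p\equiv\partial_{\bar\zeta}V_n=e^{i\varphi}\cot\frac\theta2 .
\end{align}
The uncollided front is the lower envelope of these paraboloids, as in Kida's model of Burgers turbulence~\cite{Kida}. On it $|du|=(1-\cos\theta)|dz|$ at fixed $\zeta$, and hence
\begin{align}
{\cal T}=\frac i\omega\int du\,d^2\zeta\;e^{i\omega u}\,p(u,\zeta)^2 .
\end{align}
The field $p$ on the front is statistically homogeneous in $(u,\zeta)$. Therefore
\begin{align}
\Delta=\frac{3\omega}{\pi}\int_0^\infty ds\,\Phi(s)\cos\omega s,\qquad
4\pi\Phi(s)\equiv\int d^2\zeta\,\langle p(s,\zeta)^2\,\bar p(0,0)^2\rangle ,
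\label{eq_cos}
\end{align}
where $\Phi$ is real and even by parity.

\subsection{Correlation function}

Take two spacelike separated points $X_1$ and $X_2$ with $s=u_1-u_2>0$. Let $\bar t$ be their mean time, $t=\eta_1-\eta_2$ their time difference and $r$ their distance. We define
\begin{align}
z=t-s,\qquad Q=r^2-t^2,\qquad P=|\zeta_1-\zeta_2|^2=r^2-z^2,\qquad c=\frac12+\frac1r .
\end{align}
From now on a prime denotes $\partial/\partial P=\partial/\partial Q$ at fixed $t$ and $s$. The mean numbers of nucleations in the intersection and in the union of the two past cones are $e^{\bar t}F$ and $e^{\bar t}J$, where~\cite{JTenv}
\begin{align}
F=\left(1+\frac{Q}{4r}\right)e^{-r/2},\qquad J=2\cosh\frac t2-F .
\end{align}
Both points lie on the front if the union is empty, which has probability $\exp(-e^{\bar t}J)$, and if each cone has a nucleation point on its surface.

Since $\partial_{\bar\zeta}p=0$ on each paraboloid, the weight of such a nucleation point is a total derivative,
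\begin{align}
p^2\,\delta(v-V_n)=\partial_{\bar\zeta}^2\,(v-V_n)_+ .
\label{eq_key}
\end{align}
This lets us express both terms through
\begin{align}
G_i=\int_{-\infty}^{v_i}dv_i\,e^{\bar t}F,\qquad G_i''\equiv e^{\bar t}a_i\qquad(i=1,2),
\end{align}
with $F=e^{-|t|/2}$ at timelike separation.

In the double-bubble term, each nucleation point lies on one cone and outside the other. The integral of $\Gamma p^2\delta(v_1-V_n)$ over the whole cone of $X_1$ vanishes by axial symmetry. By Eq.~(\ref{eq_key}), the part outside the cone of $X_2$ is then $-\partial_{\bar\zeta_1}^2G_1=-(\zeta_1-\zeta_2)^2e^{\bar t}a_1$. The product of the two factors is $e^{2\bar t}P^2a_1a_2$.

The single-bubble term is $\partial_{\bar\zeta_1}^2\partial_{\zeta_2}^2G_{12}$, with $G_{12}=\int d^4x_n\,\Gamma\,(v_1-V_n(X_1))_+(v_2-V_n(X_2))_+$. Direct differentiation gives $(\partial_{v_1}+\partial_{v_2})G_{12}=G_1+G_2$. The same derivative equals $G_{12}/2$, because $\Gamma\propto e^{v_n/2}$. Thus $G_{12}=2(G_1+G_2)$, and the term is $2e^{\bar t}A''$ with $A\equiv P^2(a_1+a_2)$.

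It remains to find $a_i$. By definition, at fixed $s$ and $P$,
\begin{align}
\left(\tfrac14+\tfrac12\partial_t\right)a_1=\left(\tfrac14-\tfrac12\partial_t\right)a_2=F'',\qquad F'=-\frac{Q(r+2)}{16r^3}e^{-r/2}.
\end{align}
The boundary conditions are $e^{t/2}a_1\to0$ as $t\to-\infty$, and $a_2=0$ at $Q=0$. The latter holds because $F'$ vanishes on and inside the light cone. As can be checked by differentiation, the solutions are
\begin{align}
a_1&=\frac{e^{-r/2}}{8r^2}\left[\frac{cQ}{r-z}-\frac{(r-t)^2}{(r-z)^2}\right],\label{eq_a1}\\
a_2&=\frac{e^{-r/2}}{8r^2}\left[\frac{cQ}{r+z}-\frac{(r+t)^2}{(r+z)^2}\right]+\frac{s^2K}{2P^2},\qquad K=e^{-t/2-Q/2s}.
\end{align}
Their sum gives, with $\Lambda=(r+z)(r-t)/2s$,
\begin{align}
A=\frac{QP}{8r}e^{-r/2}+\frac{s^2}{2}\left(K-e^{-r/2}\right)
=\frac{s^2}{2}e^{-r/2}\left[\frac{\Lambda^2}{r}+e^{-\Lambda}-1+\Lambda\right].
\label{eq_A}
\end{align}

\subsection{Gravitational wave spectrum}

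The measure is $d^2\zeta\,dv_1dv_2=4\pi\,dQ\,dt\,d\bar t$. The $\bar t$ integral gives $1/J$ for the single-bubble term and $1/J^2$ for the double-bubble term. Since $\Lambda=0$ on the boundary of the domain, $A$ and $A'$ vanish there and we can integrate by parts twice. The result is
\begin{align}
\Phi(s)=\int_{Q>0,\,P>0}dt\,dQ\left[2A\left(\frac1J\right)''+\frac{a_1(A-P^2a_1)}{J^2}\right].
\label{eq_Phi}
\end{align}
Eqs.~(\ref{eq_cos}), (\ref{eq_a1}), (\ref{eq_A}) and (\ref{eq_Phi}) give the spectrum at every frequency. The integrand of Eq.~(\ref{eq_Phi}) is elementary and does not oscillate.

The function $\Phi$ is smooth for $s>0$ and decays exponentially, so the tail is fixed by $s\to0$. In Appendix~\ref{app} we find
\begin{align}
\Phi=\phi_0+\phi_2s^2+\frac{3\pi\sqrt{2\pi}}{64}s^{5/2}-\frac{3-4\ln2}{16}s^3-\frac{249\pi\sqrt{2\pi}}{2048}s^{7/2}+\cdots,
\label{eq_smalls}
\end{align}
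with constants $\phi_0$ and $\phi_2$. The cosine transform of $s^j$ is $-j!\,\sin(\pi j/2)\,\omega^{-j-1}$, so even powers drop out. Restoring $\beta$,
\begin{align}
\Delta=\frac{135\pi}{512}\left(\frac\beta\omega\right)^{5/2}\left[1-\frac{64(3-4\ln2)}{15\pi^2}\left(\frac\beta\omega\right)^{1/2}-\frac{581}{64}\,\frac\beta\omega+\cdots\right].
\label{eq_series}
\end{align}
The omitted terms in the bracket are of order $(\beta/\omega)^{3/2}$ up to logarithms. The leading coefficient agrees with $C_0$ in Eq.~(\ref{eq_Cnu}), and the first correction has the order found in Sec.~\ref{subsec_overview}. The two derivations share only the starting point (\ref{eq_T}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec_results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{GW amplitude}

Table~\ref{tbl} compares our formulas with published fits in the flat case. Eq.~(\ref{eq_series}) has no free parameter, and agrees with the bulk flow fits to within $20\%$ at $\omega/\beta=50$ and $100$. Its local slopes there are about $-2.3$ and $-2.4$. This slow approach to $-5/2$ accounts for the shallower slopes fitted at lower frequencies. For example, the simulations of Ref.~\cite{LV25} end at $\omega=20\beta$, and their fits exceed the tail by factors of three to five when extrapolated to $10^3\beta$. Of the two dissipative templates, the older one~\cite{LV22} stays close to our result in this range.

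\begin{table}[h]
\begin{tabular}{|l||c|c|c|}
\hline
$\omega/\beta$&$50$&$100$&$1000$\\ \hline\hline
Envelope, as used in Ref.~\cite{JT}&$2.2\times10^{-3}$&$1.1\times10^{-3}$&$1.1\times10^{-4}$\\ \hline
$\nu=0$, Eq.~(\ref{eq_series})&$3.8\times10^{-5}$&$7.5\times10^{-6}$&$2.6\times10^{-8}$\\
$\nu=0$, fit of Ref.~\cite{Konstandin}&$3.7\times10^{-5}$&$8.6\times10^{-6}$&$6.8\times10^{-8}$\\
$\nu=0$, fit of Ref.~\cite{LV25}&$3.5\times10^{-5}$&$8.8\times10^{-6}$&$8.8\times10^{-8}$\\ \hline
$\nu=1$, leading term, Eq.~(\ref{eq_Cnu})&$4.2\times10^{-5}$&$7.5\times10^{-6}$&$2.4\times10^{-8}$\\
$\nu=1$, fit of Ref.~\cite{LV22}&$3.6\times10^{-5}$&$6.7\times10^{-6}$&$2.6\times10^{-8}$\\
$\nu=1$, fit of Ref.~\cite{LV25}&$4.7\times10^{-5}$&$1.2\times10^{-5}$&$1.2\times10^{-7}$\\ \hline
\end{tabular}
\caption{Values of $\Delta$. The fits are evaluated at their central parameters and extrapolated where necessary.}
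\label{tbl}
\end{table}

For the $B-L$ model, Eqs.~(\ref{eq_redshift}) and (\ref{eq_master}) with $h_0=0.674$ give
\begin{align}
\Omega_{\rm GW}(f)\simeq3.2\times10^{-14}\,C\left(\frac{\beta}{H_*}\right)^{1/2}\left(\frac{m_{Z'}}{10\,{\rm TeV}}\right)^{5/2}\left(\frac{0.1\,{\rm Hz}}{f}\right)^{5/2}.
\label{eq_BL}
\end{align}
This applies when
\begin{align}
\frac\omega\beta\simeq4.2\times10^3\,\frac{H_*}{\beta}\left(\frac{10\,{\rm TeV}}{m_{Z'}}\right)\left(\frac{f}{0.1\,{\rm Hz}}\right)\gg1 .
\label{eq_range}
\end{align}
For $\nu=0$ the corrections in Eq.~(\ref{eq_series}) are $10\%$ at $\omega/\beta=100$.

Note that the tail grows as $(\beta/H_*)^{1/2}$, while the peak falls as $(\beta/H_*)^{-2}$. An uncertainty of a factor of two in $\beta/H_*$ changes the tail by a factor of $1.4$, and the $m_{Z'}$ inferred from it by $15\%$.

As an example, take the benchmark $(M,\alpha_{B-L})=(2.4\times10^5\,{\rm GeV},0.010)$ of Ref.~\cite{JT}. It has $m_{Z'}\simeq170$ TeV, and its quoted peak frequency corresponds to $\beta/H_*\simeq16$. At $1$ Hz, where $\omega/\beta\simeq150$, Ref.~\cite{JT} predicts $\Omega_{\rm GW}\simeq10^{-10}$. Eq.~(\ref{eq_BL}) with $C=C_0$ gives $4\times10^{-13}$. The subleading terms lower this by $7\%$, and the expansion raises it by $21\%$.

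\subsection{Detectability}

We adopt the criterion and the sensitivities of Ref.~\cite{JT}. The signal must exceed $10^{-14}$ at $0.1$ Hz for BBO, or $10^{-13}$ at $0.3$ Hz for DECIGO. This criterion ignores both foregrounds and the gain from long integration. Within the range (\ref{eq_range}), Eq.~(\ref{eq_BL}) turns it into
\begin{align}
m_{Z'}>m_{\rm th}\left(\frac{10}{\beta/H_*}\right)^{1/5},
\label{eq_threshold}
\end{align}
with $m_{\rm th}$ given in Table~\ref{tbl2}. The last column follows from Eq.~(\ref{eq_bound}). It shows that for $\beta/H_*\ge10$ and $m_{Z'}\gtrsim6$ TeV the leading tail lies above the BBO sensitivity, whichever energy-loss law of the class (\ref{eq_nogain}) is realized.

\begin{table}[h]
\begin{tabular}{|l||c|c|c|}
\hline
&$\nu=0$&$\nu=1$&any law obeying Eq.~(\ref{eq_nogain})\\ \hline\hline
BBO&$4.3$ TeV&$4.4$ TeV&$\lesssim6.1$ TeV\\ \hline
DECIGO&$32$ TeV&$33$ TeV&$\lesssim46$ TeV\\ \hline
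\end{tabular}
\caption{Threshold mass $m_{\rm th}$ in Eq.~(\ref{eq_threshold}), at leading order in $\beta/\omega$ and $H_*/\beta$.}
\label{tbl2}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec_conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have calculated the high-frequency GW signal of the classically conformal $B-L$ model. When collided walls survive, the signal comes from wall elements which move along the line of sight and pass close to a three-bubble junction. It falls as $f^{-5/2}$, with the coefficient (\ref{eq_master}). The coefficient has a closed form for the two source models in current use, and exceeds $1/3$ for any continuous energy-loss law $E(R,R_c)$. For the bulk flow model we also obtained an exact representation of the whole spectrum. Since the particle physics enters only through $\rho_0$, $\Gamma$ and $E$, these results apply to other strongly supercooled transitions as well.

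We assumed thin luminal walls on a homogeneous background, as do the simulations with which we compared. We took $\beta/H_*$ as an input, and did not include later sound waves or turbulence. We have not evaluated Eq.~(\ref{eq_Phi}) near the peak. Doing so would fix the peak without the finite-volume errors of simulations.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion of the correlation function}
\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we derive Eq.~(\ref{eq_smalls}). We write the domain of Eq.~(\ref{eq_Phi}) as $\{Q>0\}$ minus $\{Q>0,P<0\}$, and integrate over $t$ first. With $P=Q+2st-s^2$, the part of the integrand without $K$ is
\begin{align}
e^{-r/2}\left(\frac{QP}{4r}-s^2\right)\left(\frac1J\right)''+\frac{Qe^{-r}}{64r^4J^2}\left[(cQ+cst-r)^2-(csr+t)^2\right].
\end{align}
This is quadratic in $s$, and its linear term is odd in $t$. Its integral over $\{Q>0\}$ therefore has the form $\phi_0+\phi_2s^2$. Thus $\Phi=\phi_0+\phi_2s^2+\Phi_1+\Phi_2-\Phi_3$, where
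\begin{align}
\Phi_1=s^2\int_0^\infty dQ\,e^{-Q/2s}N''(Q),\qquad N=\int dt\left[\frac{\cosh(t/2)}{J}-\frac12\right],\qquad
\Phi_2=\frac{s^2}{2}\int_{Q>0}dt\,dQ\,\frac{Ka_1}{J^2},
\end{align}
and $\Phi_3$ is the integral of the full integrand over $\{Q>0,P<0\}$.

We use matched expansions, splitting the integrals at $|t|=t_0$ with $\sqrt s\ll t_0\ll1$. Powers of $t_0$ cancel between the two sides and are omitted. The outer integrals follow from
\begin{align}
\int_{t_0}^\infty\frac{e^{-bt}\,dt}{t^{n+1}}\to\frac{(-b)^n}{n!}\left(\sum_{j=1}^n\frac1j-\gamma_E-\ln bt_0\right).
\end{align}
We abbreviate $\ell_0=\gamma_E+\ln2t_0$.

\subsection{The term $\Phi_1$}

For $|t|<t_0$ we expand in $r$ and $\lambda=Q/4r$, using $t^2=r^2-4r\lambda$:
\begin{align}
\frac{\cosh(t/2)}{J}=1+\left(\lambda-\frac r2\right)+\left(\lambda-\frac r2\right)^2+\left(\lambda^3-\lambda^2r+\frac{\lambda r^2}{2}-\frac{r^3}{12}\right)+\left(\lambda^4-\lambda^3r+\cdots\right)+\cdots .
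\end{align}
The fourth-order terms not shown are polynomials in $t$ and $Q$, and give only powers of $t_0$. The four brackets integrate to
\begin{align}
-\frac Q4,\qquad\frac{\pi}{16}Q^{3/2},\qquad Q^2\left(\frac3{64}-\frac1{16}\ln\frac{2t_0}{\sqrt Q}\right),\qquad-\frac{7\pi}{512}Q^{5/2}.
\end{align}
For $|t|>t_0$ we expand in $Q$, and obtain
\begin{align}
1-\frac{Q^2}{32}\int_{t_0}^\infty dt\,(e^{-t}+e^{-2t})\frac{t+2}{t^3}=1-\frac{Q^2}{32}\left(\frac92-2\ell_0\right).
\end{align}
The $Q^2$ terms add up to $Q^2(\ln Q+2\gamma_E-3)/32$, which is independent of $t_0$. Hence
\begin{align}
\Phi_1=\frac{3\pi\sqrt{2\pi}}{64}s^{5/2}+\frac{s^3}{8}\left(\gamma_E+\ln2s-\frac32\right)-\frac{105\pi\sqrt{2\pi}}{2048}s^{7/2}+\cdots .
\label{eq_Phi1}
\end{align}

\subsection{The term $\Phi_2$}

With $r_\pm=r\pm t$ and $\varepsilon=s/(r_-+s)$, Eq.~(\ref{eq_a1}) gives
\begin{align}
\Phi_2=\frac{s^2}{16}\int dQ\,e^{-Q/2s}\int dt\,\frac{e^{-r_+/2}}{r^2J^2}\left[\left(\frac{r_+}{2}+\frac tr\right)+\frac{\varepsilon r_-}{r}-\frac{\varepsilon r_+}{2}-\varepsilon^2\right].
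\label{eq_Phi2int}
\end{align}
We first evaluate the four terms at leading order, in units of $s^3/16$.

In the first term, the even part of the inner integrand is $Q/2r^3$, whose $t$ integral is $1$. The outer integral is $\int_{t_0}^\infty dt\,[(t+1)e^{-2t}-e^{-t}]/t^2=\ln2-1$. After the $Q$ integral this term gives $2\ln2$.

In the other three terms we use $dt\,dQ=r\,dr_+dr_-$ and set $r_-=sy$. As $s\to0$ they become
\begin{align}
4\int_0^\infty\frac{dy}{1+y}\int_0^\infty dx\,\frac{e^{-sxy(1+y)/2}}{(1+x)^2}&\simeq-2\left(\gamma_E+\ln\frac s2\right),\\
-\int_0^\infty\frac{dy}{1+y}\int_0^\infty dr_+\,e^{-r_+(2+y)/2}&=-2\ln2,\\
-2\int_0^\infty\frac{dy}{(1+y)^2}\int_0^\infty dr_+\,\frac{e^{-r_+(2+y)/2}}{r_++sy}&\simeq2\left(\gamma_E+\ln\frac s2\right)+4\ln2,
\end{align}
where $x=r_+/r_-$. The total is $4\ln2$.

Half-integer powers come only from the region $t\sim\sqrt Q\sim\sqrt s$, since the regions $r\sim s$ and $r\sim1$ expand in integer powers of $s$. In this region
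\begin{align}
\frac{e^{-r_+/2}}{J^2}&=1+\left(2\lambda-\frac{3r}{2}-\frac t2\right)+\left[t\left(\frac{3r}{4}-\lambda\right)+(\text{even in }t)\right]+\cdots,
\end{align}
and the bracket in Eq.~(\ref{eq_Phi2int}) is
\begin{align}
\frac tr+\left(\frac{r_+}{2}+\frac sr\right)-\left(\frac{sr_+^2}{2Q}+\frac{s^2r_+}{Qr}+\frac{s^2r_+^2}{Q^2}\right)+\cdots .
\end{align}
The even second-order part of their product, divided by $r^2$, is $(Q+2s)(Q/4r^4-1/2r^2)$ plus terms independent of $t$. Its $t$ integral is $-3\pi(Q+2s)/8\sqrt Q$. Therefore
\begin{align}
\Phi_2=\frac{\ln2}{4}s^3-\frac{9\pi\sqrt{2\pi}}{128}s^{7/2}+\cdots .
\label{eq_Phi2}
\end{align}

\subsection{The term $\Phi_3$}

The domain is $0<Q<s^2-2st$, or equivalently $0<r_+<s$. Only the scales $r\sim1$ and $r\sim s$ occur, so there are no half-integer powers.

In the outer part we set $t=-\tau$ and $Q=2s\tau x$ with $0<x<1$. To leading order $\Lambda=-\tau(1-x)$, $P=2s\Lambda$, $J=e^{\tau/2}$, $a_1=-e^{-\tau/2}/8\tau^2$ and $(1/J)''=-(\tau+2)e^{-3\tau/2}/16\tau^3$. The $x$ integral leaves
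\begin{align}
-s^3\int_{t_0}^\infty d\tau\,\frac{e^{-2\tau}}{8\tau^2}\left[2(\tau+1)\left(\frac{e^\tau-1}{\tau}-1-\frac\tau6\right)+\frac\tau3\right]=s^3\left(\frac{\ell_0+\ln2}{8}-\frac16\right).
\end{align}

In the inner part we measure lengths in units of $s$ and set $t=r\mu$. The leading term is
\begin{align}
\frac{s^3}{32}\int_{r_+<1,\ r<t_0/s}d\mu\,dr\,(1-\mu)^2(1-r_+)^2\left[(1-4\mu^2)-\frac{2\mu}{1+r_-}-\frac{1}{(1+r_-)^2}\right].
\end{align}
The polynomial part of the integral gives $4-4\ln(2t_0/s)$. In the rest we use $d\mu\,dr=dr_+dr_-/(r_++r_-)$ and integrate the last term by parts in $r_-$. This gives
\begin{align}
4\int_0^\infty dr_-\int_0^1dr_+\frac{(1-r_+)^2\,r_-^3}{(1+r_-)(r_++r_-)^4}=\frac43\int_0^\infty\frac{dr_-}{(1+r_-)^2}=\frac43 .
\end{align}
The inner part is thus $s^3[\frac16-\frac18\ln(2t_0/s)]$, and
\begin{align}
\Phi_3=\frac{s^3}{8}\left(\gamma_E+\ln2s\right)+\cdots .
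\label{eq_Phi3}
\end{align}
The logarithms in Eqs.~(\ref{eq_Phi1}) and (\ref{eq_Phi3}) cancel in $\Phi_1+\Phi_2-\Phi_3$, and we arrive at Eq.~(\ref{eq_smalls}).

\end{document}
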